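\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\tdr}{\tilde{\mathrm{d}}}

\begin{document}

\title{The equation of state fixes the whole excitation spectrum of integrable quantum liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sound velocity of a Galilean-invariant liquid follows from the density dependence of its ground-state energy. We prove that in Bethe ansatz models with nonsingular phase shifts this dependence, together with the bare dispersion, determines the phase shifts themselves. It therefore determines all particle and hole branches at every momentum. No boost symmetry is needed, and the number of Fermi seas is arbitrary. For Galilean- and Lorentz-invariant models with one Fermi sea we reconstruct the spectrum explicitly, by series that converge at any interaction. We find the interval of densities that controls a given excitation and show, in the Galilean case, that it is optimal. We illustrate the results on the Lieb-Liniger and Gaudin-Yang gases.
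\end{abstract}

\maketitle

Cold atoms confined to one dimension form quantum liquids with tunable interactions \cite{paredes,kinoshita}. Bragg spectroscopy probes their excitations at momenta comparable to the inverse interparticle distance \cite{meinert,fabbri}, far outside the linear regime of the Luttinger liquid theory \cite{haldane}. It is natural to ask how much of the nonlinear spectrum can be inferred from thermodynamics.

At low momenta the answer is known. Let $E(n)$ be the ground-state energy per unit length at density $n$, which we call the equation of state, and set $\hbar=m=1$. In a Galilean-invariant liquid with short-range interactions, the particle and hole branches behave as
\begin{align}\label{disp}
\varepsilon_p^\pm=vp\pm\frac{p^2}{2m^*}+\frac{\lambda}{6}p^3\pm\frac{\nu}{24}p^4+\cdots .
\end{align}
Here $v=\sqrt{nE''}$ and $1/m^*=\partial_n(n/\sqrt K)$, where $K=\pi n/v$ is the Luttinger liquid parameter \cite{lieb2,pereira,imambekov,matveev}.

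For Galilean-invariant integrable models, Petkovi\'c and Ristivojevic \cite{PR} expressed the excitation energy at any momentum through the density of rapidities, a function of two variables. In terms of $K(n)$, they obtained differential equations for $\lambda$ and $\nu$, whose integration constants were found from separate solutions of the Bethe ansatz equations. They also suggested that the ground state should control the spectrum in multicomponent models and in the absence of Galilean invariance.

Later it was shown that the moments of the rapidity distribution obey a recursion governed by $K$ \cite{moments}, which implicitly fixes the distribution inside the Fermi sea. Its derivatives at the edge, and with them $\lambda$ and $\nu$, were expressed through $K$ and additional dimensionless parameters \cite{panfil,review}. Related identities hold in relativistic models \cite{bajnok}. Recently, Abanov and Khanikati \cite{abanov} solved a hydrodynamic problem for equations of state that can be represented by an auxiliary Bethe ansatz kernel, and found such kernels for polytropic gases. All these relations rely on boost symmetry and concern a single Fermi sea.

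In this work we prove that the equation of state alone, for a given bare dispersion, determines the entire spectrum. The result holds without boost symmetry and for any number of Fermi seas. It thus establishes the suggestion of Ref.~\cite{PR} with thermodynamic data in place of the density of rapidities. For boost-invariant models with one sea we also give an explicit reconstruction of both branches. That part uses Krein's inverse method \cite{krein,denisov}, known in acoustics from Ref.~\cite{sondhi}. The general case needs a different argument, since there $E$ does not directly give $K$.

We consider the thermodynamic limit of a model with $r$ Fermi seas, which occupy the rapidity intervals $[-Q_a,Q_a]$. The model is specified by the bare densities $s_a(k)$ (derivatives of the bare momenta divided by $2\pi$), the bare energies $e_a(k)$, and the kernels $T_{ab}=T_{ba}=-\theta_{ab}'/2\pi$, where $\theta_{ab}$ are the phase shifts. The functions $s_a$, $e_a$, and $T_{ab}$ are real, even, and smooth. The dressing $g^\dr$ of a vector function $g$ is defined for all real $k$ by
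\begin{align}\label{dress}
g^\dr_a(k)-\sum_b\int_{-Q_b}^{Q_b}dq\,T_{ab}(k-q)g_b^\dr(q)=g_a(k).
\end{align}
The densities of rapidities are $\rho=s^\dr$ and the dressed energies are $\epsilon=(e-\mu)^\dr$, where the constants $\mu_a$ are fixed by $\epsilon_a(Q_a)=0$. The ground state has
\begin{align}\label{nE}
n_a=\int_{-Q_a}^{Q_a}dk\,\rho_a,\qquad E=\sum_a\int_{-Q_a}^{Q_a}dk\,e_a\rho_a .
\end{align}
A particle ($k>Q_a$) or a hole ($|k|<Q_a$) of type $a$ has momentum and energy
\begin{align}\label{spec}
p=2\pi\left|\int_{Q_a}^k dq\,\rho_a(q)\right|,\qquad \varepsilon=|\epsilon_a(k)|.
\end{align}
We take these standard equations \cite{lieb1,lieb2,korepin} as the definition of the model. The case of Ref.~\cite{PR} is $r=1$, $s=1/2\pi$, and $e=k^2/2$.

We assume that Eq.~(\ref{dress}) is uniquely solvable for all $Q_a\ge0$, and that the seas can be filled one after another without degeneracy. Precisely, for each $j$, whenever $Q_1,\dots,Q_{j-1}>0$ and $Q_{j+1}=\dots=Q_r=0$, we require
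\begin{align}\label{hyp}
&\rho_a(Q_a)>0\ \text{ for } a\le j,\notag\\
&\epsilon_j'(Q_j)>0\ \text{ if } Q_j>0,\qquad \epsilon_j''(0)>0\ \text{ if } Q_j=0 .
\end{align}
These conditions express the positivity of the density of states and of the Fermi velocity.

Our main result is the following. \emph{If two such models have the same $s_a$ and $e_a$, and their energies are given by the same function $E(n_1,\dots,n_r)$, then all their kernels coincide. Hence so do all the branches (\ref{spec}), at every momentum and every density. For $r=1$, the equation of state at densities up to $n(Q)$ and the kernel at $|k|\le2Q$ determine each other.}

We begin the proof with several identities. Let $R_{ab}(k,q)=R_{ba}(q,k)$ be the resolvent of Eq.~(\ref{dress}), i.e., the dressing of $T_{ab}(k-q)$, and let $R^\pm_{ab}(k)=R_{ab}(k,\pm Q_b)$. All dressed functions are smooth in $k$ and $Q_a$, including at $Q_a=0$, as one sees by rescaling the intervals to $[-1,1]$. Differentiation of Eq.~(\ref{dress}) gives
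\begin{align}
\partial_{Q_b}g_a^\dr&=R^+_{ab}\,g_b^\dr(Q_b)+R^-_{ab}\,g_b^\dr(-Q_b),\label{dQ}\\
\partial_kg_a^\dr&=(g')_a^\dr-\sum_b\left[R^+_{ab}\,g_b^\dr(Q_b)-R^-_{ab}\,g_b^\dr(-Q_b)\right].\label{dk}
\end{align}

The dressed charge $Z_{ab}(k)$ is the $a$th component of the dressing of the $b$th unit vector. The matrix $z_{ab}=Z_{ab}(Q_a)$ is invertible. Indeed, if $zy=0$ for a constant vector $y$, then $y^\dr$ vanishes at all Fermi points. By Eq.~(\ref{dk}) it is constant, so it vanishes everywhere and $y=0$. In particular, $\mu$ is uniquely defined by $e_a^\dr(Q_a)=\sum_bz_{ab}\mu_b$.

Equation (\ref{dQ}) and the symmetry of the resolvent yield
\begin{align}\label{dn}
\partial_{Q_a}n_b=2\rho_a(Q_a)z_{ab},\qquad \partial_{Q_a}E=\sum_b\mu_b\,\partial_{Q_a}n_b .
\end{align}
They also give $\partial_{Q_a}\epsilon_l=-\sum_bZ_{lb}\,\partial_{Q_a}\mu_b$. Differentiating the conditions $\epsilon_l(Q_l)=0$, we then find
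\begin{align}\label{dmu}
\partial_{Q_a}\mu_b&=\epsilon_a'(Q_a)(z^{-1})_{ba},\notag\\
\partial_{Q_a}\epsilon_l(k)&=-\epsilon_a'(Q_a)\,[Z(k)z^{-1}]_{la}.
\end{align}
Seas with $Q_a=0$ do not affect the others. From now on we therefore keep only the first $j$ seas. By Eqs.~(\ref{hyp}) and (\ref{dn}), the densities are local coordinates, up to and including the boundary $n_j=0$. Thus $E$ is locally a smooth function of them, $\mu_b=\partial E/\partial n_b$, and
\begin{align}\label{hess}
\sum_l z_{al}\frac{\partial^2E}{\partial n_l\partial n_b}=\frac{\epsilon_a'(Q_a)}{2\rho_a(Q_a)}(z^{-1})_{ba}.
\end{align}

Let us mark the second model by a tilde and put $\Delta=\tilde T-T$. We use induction on $j$ and suppose that $\Delta_{ab}=0$ for $a,b<j$.

First we show that $\Delta_{ja}=0$ for $a<j$. At $Q_j=0$ and equal $Q_1,\dots,Q_{j-1}>0$, the two models have the same densities and the same $\epsilon_a$ for $a<j$. Hence they have the same $\mu_j=\partial E/\partial n_j$. The condition $\epsilon_j(0)=0$ reads
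\begin{align}\label{thr}
\mu_j=e_j(0)+\sum_{a<j}\int_{-Q_a}^{Q_a}dk\,T_{ja}(k)\epsilon_a(k).
\end{align}
Therefore $\sum_{a<j}\int dk\,\Delta_{ja}\epsilon_a=0$, and by continuity this remains true when some $Q_a$ vanish.

Suppose that $b<j$ is the smallest index with $\Delta_{jb}\not\equiv0$, and set $Q_a=0$ for $a>b$. Only the term $a=b$ survives. We differentiate it with respect to $Q_b$, use Eq.~(\ref{dmu}), and divide by $\epsilon_b'(Q_b)$. This gives $\int_0^{Q_b}dk\,\Delta_{jb}(k)w(k)=0$, where $w=[Z(k)z^{-1}]_{bb}$ satisfies $w(Q_b)=1$. A second differentiation leads to
\begin{align}
\Delta_{jb}(Q_b)=-\int_0^{Q_b}dk\,\Delta_{jb}(k)\,\partial_{Q_b}w(k).
\end{align}
This homogeneous Volterra equation has only the zero solution, which is a contradiction.

It remains to treat $\Delta_{jj}$, which enters the energy nonlinearly. We fix $Q_1,\dots,Q_{j-1}>0$, omit the index $j$ from $Q_j$, $\rho_j$, $\epsilon_j$, and $\Delta_{jj}$, and set $x=2Q$. Integrals without limits run over $[-Q,Q]$. We compare the two models at equal Fermi rapidities. Their dressings are related by $g^{\tdr}=g^\dr+h^{\tdr}$, where the only nonzero component of $h$ is $h_j(k)=\int dq\,\Delta(k-q)g_j^\dr(q)$. Taking for $g$ a unit vector and using the symmetry of the resolvent, we obtain
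\begin{align}\label{deltan}
\delta n_b\equiv\tilde n_b-n_b=\iint dk\,dq\,\tilde\rho(k)\Delta(k-q)Z_{jb}(q).
\end{align}
For $g=e-\mu$ we have $g^{\tdr}=\tilde\epsilon+\tilde Z(\tilde\mu-\mu)$. At the Fermi point this gives
\begin{align}\label{deltamu}
\sum_b\tilde z_{jb}(\tilde\mu_b-\mu_b)=\phi(Q)+\int dk\,\tilde R_{jj}(Q,k)\phi(k),
\end{align}
where $\phi(k)=\int dq\,\Delta(k-q)\epsilon(q)$.

Suppose that $\Delta\not\equiv0$, and let $x_0$ be the infimum of those $t\ge0$ for which $\Delta(t)\ne0$. At $x=x_0$ the two ground states coincide. In what follows $x$ lies slightly above $x_0$, and all constants are uniform in $x$. Since $\mu$ and $\tilde\mu$ are gradients of the same function $E$, Taylor's formula and Eq.~(\ref{hess}) give
\begin{align}\label{taylor}
\sum_b\tilde z_{jb}(\tilde\mu_b-\mu_b)=\frac{\tilde\epsilon'(Q)}{2\tilde\rho(Q)}\sum_b\delta n_b(\tilde z^{-1})_{bj}+O(|\delta n|^2).
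\end{align}

To compare Eqs.~(\ref{deltamu}) and (\ref{taylor}), we introduce the even function $D$ with $D''=\Delta$ and $D(0)=D'(0)=0$, and $M(x)=\int_0^xdt\,|D(t)|$. Two integrations by parts yield
\begin{align}\label{phi}
\phi(k)={}&-\epsilon'(Q)[D(k-Q)+D(k+Q)]\notag\\
&+\int dq\,D(k-q)\epsilon''(q).
\end{align}
The first derivative of a smooth even function is $O(x)$ on the sea. Hence $\int dk\,|\phi|=O(xM)$, and the same bound holds for the last term of Eq.~(\ref{deltamu}). In Eq.~(\ref{deltan}) we write $\Delta(k-q)=-\partial_k\partial_qD(k-q)$ and integrate by parts once in each variable. Every term except the double boundary term contains $\tilde\rho'$ or $Z_{jb}'$, so
\begin{align}\label{deltan2}
\delta n_b=2\tilde\rho(Q)z_{jb}D(x)+O(xM).
\end{align}
Equation (\ref{deltan}) also shows directly that $|\delta n|\le Cx(x-x_0)$. Multiplying the two estimates, we get $|\delta n|^2\le Cx(x-x_0)(|D(x)|+xM)$. Equating the right-hand sides of Eqs.~(\ref{deltamu}) and (\ref{taylor}) now gives
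\begin{align}\label{key}
&\left[\epsilon'(Q)+\tilde\epsilon'(Q)(z\tilde z^{-1})_{jj}+O\big(x(x-x_0)\big)\right]D(x)\notag\\
&\qquad=\int_0^xdt\,D(t)\,\epsilon''(Q-t)+O(xM).
\end{align}

If $x_0>0$, the bracket tends to $2\epsilon'(Q)>0$ as $x\to x_0$. Then $M'\le CM$ with $M(x_0)=0$, and $M$ vanishes near $x_0$ by Gronwall's inequality.

If $x_0=0$, let $\kappa>0$ be the value of $\epsilon''(0)$ at $Q=0$. It is the same in both models, because it does not involve $T_{jj}$. The bracket equals $\kappa x+O(x^2)$, while the modulus of the right-hand side is at most $[\kappa+O(x)]M$. Thus $xM'\le2M$ at small $x$, and $M/x^2$ is nonincreasing. But $M=O(x^3)$, so $M/x^2\to0$ as $x\to0$, and again $M$ vanishes near $x_0$.

In both cases $\Delta=0$ slightly beyond $x_0$, contrary to the definition of $x_0$. This completes the induction. For $r=1$ the argument uses $E$ only near $n(x_0/2)$, while Eqs.~(\ref{dress}) and (\ref{nE}) involve $T$ only on $[-2Q,2Q]$. This proves the last part of the statement.

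If the kernels are real analytic, it is enough to show that $\Delta$ vanishes near the origin. The assumptions and the equation of state are then needed only in the dilute regime $1\gg Q_1\gg Q_2\gg\cdots$, where Eq.~(\ref{dress}) is always solvable. There the conditions (\ref{hyp}) are easy to verify. Let $s_1(0)>0$ and $e_1''(0)>0$. For $j>1$, let $s_j=e_j=0$, and let the $j$th sea couple to the earlier ones only through a kernel with $T_{j,j-1}(0)>0>T_{j,j-1}''(0)$. If $\rho_{j-1}>0>\epsilon_{j-1}$ inside a small sea, then at $Q_j=0$ both $\rho_j(0)=\int T_{j,j-1}\rho_{j-1}$ and $\epsilon_j''(0)=\int T''_{j,j-1}\epsilon_{j-1}$ are positive. By continuity, Eq.~(\ref{hyp}) and $\rho_j>0>\epsilon_j$ then hold at small $Q_j$. This covers the critical XXZ chain, the repulsive Fermi gases with any number of components \cite{yang,sutherland}, and the repulsive Hubbard chain \cite{liebwu} written in the variable $\sin k$.

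We now make the reconstruction explicit for $r=1$ in the presence of boost symmetry. Galilean models have $2\pi s=1$ and $e=k^2/2$, while Lorentz-invariant ones have $2\pi s=e=\cosh k$. In both cases $e''=2\pi s$ and $2\pi\rho(Q)=\zeta z$, where $\zeta=1$ and $\zeta=\mu=E'$, respectively. As usual, $K=z^2$.

Equation (\ref{dk}) gives $\epsilon'=(e')^\dr$. We apply Eq.~(\ref{dk}) once more, to $g=e'$, and integrate over the sea using $\int dk\,R^\pm=z-1$. The result is $z\epsilon'(Q)=\pi n$. Equations (\ref{dn}) and (\ref{dmu}) thus reduce to the known relations $dn/dQ=\zeta K/\pi$ and $d\mu/dQ=\pi n/K$, or
\begin{align}\label{KQ}
K=\pi\sqrt{\frac{n}{\zeta E''}},\qquad Q=\pi\int_0^n\frac{dn'}{\zeta K}.
\end{align}
The equation of state therefore gives the function $\beta(Q)=d\ln z/dQ$ by a quadrature.

Let $u(k,Q)=R^-(k)$, so that $R^+(k)=u(-k,Q)$. Adding Eqs.~(\ref{dQ}) and (\ref{dk}) for $g=1$ at $k=Q$, we find $u(Q,Q)=\beta(Q)/2$. The function $u$ is the dressing of $T(k+Q)$, which is annihilated by $\partial_Q-\partial_k$. The same two equations hence give $(\partial_Q-\partial_k)u(k,Q)=\beta(Q)u(-k,Q)$. Integrating along the line $k+Q=2y$, we obtain for $|k|\le Q$
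\begin{align}\label{u}
u(k,Q)=\frac{\beta(y)}{2}+\int_y^Qdq\,\beta(q)\,u(q-2y,q).
\end{align}
The defining equation (\ref{dress}) for $u$, taken at $k=Q$, reads
\begin{align}\label{T}
T(2Q)=\frac{\beta(Q)}{2}-\int_0^{2Q}dt\,T(t)\,u(Q-t,Q).
\end{align}
These are linear Volterra equations, first for $u$ and then for $T$. If $|\beta|\le\beta_0$ on $[0,Q]$, the $l$th term in the iteration of Eq.~(\ref{u}) is bounded by $\beta_0(\beta_0Q)^l/(2\,l!)$. The iteration of Eq.~(\ref{T}) likewise converges factorially. No small parameter is required.

Inside the sea, integration of Eqs.~(\ref{dQ}) and (\ref{dmu}) over the Fermi rapidity gives
\begin{align}
Z(k,Q)&=z(|k|)+\int_{|k|}^Qdq\,z(q)\left[u(k,q)+u(-k,q)\right],\label{Z}\\
\epsilon(k,Q)&=-\pi\int_{|k|}^Qdq\,\frac{n(q)}{K(q)}Z(k,q).\label{eps}
\end{align}
The function $2\pi\rho$ is given by Eq.~(\ref{Z}) with $z$ replaced by $\zeta z$. In the Galilean case Eq.~(\ref{eps}) is the formula of Ref.~\cite{PR}, but its input is now computed from $E(n)$. Outside the sea, $\rho$ and $\epsilon$ follow from Eq.~(\ref{dress}) by one integration, which involves $T$ on $[0,k+Q]$. Consequently, \emph{the hole branch at density $n(Q)$ is determined by the equation of state at densities up to $n(Q)$, and the particle branch up to rapidity $k$ by densities up to $n\big((k+Q)/2\big)$.}

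In the rest of the discussion of one sea we assume Galilean invariance. The reconstruction then has a converse, which is a form of Krein's theorem \cite{krein,denisov}. Every positive, continuously differentiable $K(n)$ with $K(0)=1$ is produced by a continuous kernel. To see this, we compute $\beta$ from $K$ and define an even function $T$ by Eqs.~(\ref{u}) and (\ref{T}). On the maximal interval $0\le Q<Q_*$ where Eq.~(\ref{dress}) is uniquely solvable, this kernel has its own functions $\hat\beta$ and $\hat u$. They obey Eqs.~(\ref{KQ})--(\ref{T}), since these relations survive uniform approximation of $T$ by smooth kernels. Subtracting the two versions of Eq.~(\ref{u}) and iterating, we find
\begin{align}
|\hat u-u|(k,Q)\le\tfrac12|\hat\beta-\beta|(y)+C\int_0^Qdq\,|\hat\beta-\beta| .
\end{align}
Equation (\ref{T}) then gives $|\hat\beta-\beta|(Q)\le C\int_0^Qdq\,|\hat\beta-\beta|$, so $\hat\beta=\beta$. The logarithmic derivative of the Fredholm determinant of Eq.~(\ref{dress}) equals $-2u(-Q,Q)$ and stays bounded. Hence the determinant cannot vanish at $Q_*$, and the construction covers the whole range of densities. The kernel need not come from a microscopic Hamiltonian. It supplies the auxiliary representation required in Ref.~\cite{abanov} for every equation of state of this type.

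Let us return to the expansion (\ref{disp}). All its coefficients follow by differentiating Eqs.~(\ref{u}), (\ref{Z}), and (\ref{eps}) at $k=Q$, and no free constants appear. For the cubic term, Eq.~(11) of Ref.~\cite{PR} states that
\begin{align}
\lambda=\frac{2\pi(\partial_Q-\partial_k)\rho|_{k=Q}}{Km^*}+\frac{\sqrt K}{2\pi}\partial_n\frac1{m^*}.
\end{align}
By Eqs.~(\ref{dQ}) and (\ref{dk}), the first numerator is $2z\,u(-Q,Q)$. Equation (\ref{u}) gives $2u(-Q,Q)=\beta(0)+\int_0^Qdq\,\beta^2$. Since $\beta=z\,\partial_nz/\pi$, we obtain
\begin{align}\label{lambda}
\lambda={}&\frac{1}{\pi m^*\sqrt K}\left[\partial_n\sqrt K\Big|_{n=0}+\int_0^ndn'\,\big(\partial_{n'}\sqrt K\big)^2\right]\notag\\
&+\frac{\sqrt K}{2\pi}\partial_n\frac1{m^*}.
\end{align}
The integration constant of Ref.~\cite{PR} is thus the slope of $\sqrt K$ at zero density, in every model of the class.

We can now show that the intervals of densities found above are optimal. First, take any interval $J$ inside $(0,n)$ and add to $E$ a smooth, rapidly oscillating function supported in $J$, with a small second derivative and a large third one. By the converse, the new equation of state comes from a kernel. This kernel is smooth, since it is unchanged near the origin. The integral in Eq.~(\ref{lambda}) becomes arbitrarily large, although $E$ is unchanged outside $J$. So, whenever $1/m^*\ne0$, every range of lower densities affects the spectrum. In particular, unlike $v$ and $m^*$, the coefficient $\lambda$ admits no general formula that is local in the density.

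Second, fix $k>Q$ and add to $T(t)$ a small nonnegative bump supported in $k+Q-\eta<|t|<k+Q$, with $\eta$ small. The equation of state does not change up to the density $n\big((k+Q-\eta)/2\big)$. In Eq.~(\ref{dress}) the bump couples the rapidity $k$ only to the vicinity of $-Q$, where $\epsilon<0<\rho$. It therefore lowers the energy of this excitation and raises its momentum, which displaces any increasing branch $\varepsilon_p^+$. Hence the upper limit $n\big((k+Q)/2\big)$ cannot be lowered.

Let us illustrate the formulas. For hard rods of length $\ell$, one has $K=(1-\ell n)^2$ and $\beta=-\ell/(\pi+\ell Q)$. Since $\beta'=\beta^2$, Eq.~(\ref{u}) is solved by $u=\beta(Q)/2$. Equation (\ref{T}) then gives $T=-\ell/2\pi$, which is the correct phase shift $\theta=\ell k$.

For the Lieb-Liniger model with the potential $c\,\delta(x)$, the known equation of state \cite{ristivojevic14} gives
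\begin{align}
\sqrt K=1+\frac{2n}{c}-\frac{8\pi^2n^3}{3c^3}+O(n^4).
\end{align}
The first two terms correspond to $\ell=-2/c$, and the third adds $-8Q^2/\pi c^3$ to $\beta$. Equation (\ref{T}) then yields $T(k)=1/\pi c-k^2/\pi c^3+\cdots$, the expansion of the Lorentzian $c/\pi(c^2+k^2)$. The constant in Eq.~(\ref{lambda}) equals $2/c$ at any interaction strength. At low density, Eq.~(\ref{lambda}) gives $\lambda=16\pi n^2/c^3+\cdots$, as in Refs.~\cite{ristivojevic14,PR}.

For the Gaudin-Yang gas the polarized state is free, so $\epsilon_1=(k^2-Q^2)/2$ with $Q=\pi n_1$. Equation (\ref{thr}) is then inverted by $T_{12}(Q)=-\frac12\partial_Q(Q^{-1}\partial_Q\mu_2)$. The energy of one spin flip is \cite{mcguire}
\begin{align}
\mu_2=-\frac1\pi\left[\left(Q^2+\frac{c^2}{4}\right)\arctan\frac{2Q}{c}-\frac{cQ}{2}\right].
\end{align}
It returns the exact charge-spin kernel, $T_{12}(k)=2c/\pi(c^2+4k^2)$.

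Since the phase shifts are recovered, so is every quantity computed from them. This includes the shift function, which controls the threshold exponents of dynamical correlation functions \cite{imambekov}. It also includes the Yang-Yang free energy \cite{yangyang} of one-component gases without bound states, at all temperatures.

In conclusion, we have proved that the zero-temperature equation of state of a Bethe ansatz model with nonsingular phase shifts and a given bare dispersion determines all its particle and hole branches. The proof applies to any number of Fermi seas and uses no boost symmetry. In that generality the result is a uniqueness statement. For Galilean- and Lorentz-invariant models with one sea it is constructive, and the spectrum is given by Eqs.~(\ref{KQ})--(\ref{eps}) together with Eqs.~(\ref{dress}) and (\ref{spec}). Explicit inversion formulas in the general case, and the extension to singular phase shifts, remain open.

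\end{document}
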